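\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\renewcommand{\thesection}{\S\arabic{section}.}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\begin{center}
{\large\bf Energy and Gravitational Mass of Stationary Systems\\ in the New General Relativity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
We determine the values that the total energy $E$ of a stationary isolated system of gravitational mass $m$ can take in the tetrad theory of gravitation. The full nonlinear field equation is used, no spatial symmetry is assumed, and the parallel vector fields may approach their flat values as slowly as any positive power of $1/r$. For generic parameters, a parity-violating term being allowed, we prove that $E=m$ and that the momentum of a regular source vanishes. The parity-invariant theory has two special cases. When $(a_1-4a_3/9)=0$ and $(a_1+a_2)\neq0$, only two values are possible, $E=m$ and $E=m/[2(1-\epsilon)]$, where $\epsilon$ is the small post-Newtonian parameter of the theory. The second value is realized by exact solutions, which include regular fluid stars. When $(a_1+a_2)=0$, every real value of $E$ occurs for each $m$.

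\section{Introduction}

The tetrad theory of gravitation grew out of M{\o}ller's search$^{1)}$ for an energy-momentum complex with a tensorial superpotential. It was given a Lagrangian by Pellegrini and Plebanski,$^{2)}$ and was obtained as a translational gauge theory by Hayashi and Nakano.$^{3)}$ In the form studied by Hayashi and Shirafuji,$^{4)}$ known as new general relativity (NGR), it has three parameters $a_1$, $a_2$ and $a_3$. A fourth parameter $a_4$ appears if parity is violated.

One aspect of the equivalence principle is the equality of the total energy $E$ of an isolated system with its active gravitational mass $m$. For stationary systems in general relativity (GR) this was proved by Beig and by Ashtekar and Magnon-Ashtekar,$^{5)}$ and it is closely related to the virial theorem of von Laue.$^{6)}$ Fall-off like $1/\sqrt r$ is critical there: at this rate the energy can be changed by a change of coordinates,$^{7)}$ while at faster rates it is well defined.$^{8)}$

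In NGR with $(a_1+a_2)=0$, Mikhail et al.$^{9)}$ found a solution with $E\neq m$. Shirafuji, Nashed and Hayashi$^{10)}$ traced the discrepancy to components $b^a{}_0\sim hn^a/\sqrt r$, which give $E=m+h^2/2$. Related fall-off restrictions for charged rotating solutions were studied by Kawai et al.$^{11)}$ Shirafuji, Nashed and Kobayashi$^{12)}$ treated all values of $a_1$, $a_2$ and $a_3$, assuming spherical symmetry and a power-law leading term for each component. They obtained $E=m$ when $(a_1+a_2)(a_1-4a_3/9)\neq0$. For $(a_1-4a_3/9)=0$ their expansion admitted a continuum of other energies, as well as infinite energy. They asked whether such solutions exist, and whether spherical symmetry can be dispensed with.

Shirafuji and Nashed$^{13)}$ removed the spherical symmetry for generic parameters and included $a_4$, but they had to assume that the linearized equation is valid far from the source. They showed that the momentum vanishes if the field is weak everywhere, and otherwise imposed this as a condition. A recent extension to radiating systems$^{14)}$ also rests on the linearized equation. The examples above show that this assumption can fail. The two special cases, in which it is in doubt, are moreover the ones singled out by the absence of ghosts.$^{15)}$ The nonlinear equations for general parameters have been analyzed in static, spherically symmetric spacetimes.$^{16),17)}$

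Our aim is to settle the relation between $E$ and $m$ for stationary systems without spherical symmetry, linearization or a power-law ansatz. We do so for all parameters of the parity-invariant theory, and for generic parameters when parity is violated.

The equations and the asymptotic conditions are collected in \S2. In \S3 we show that $E=m$, for all parameters, as soon as the torsion decays fast enough. In \S4 we prove that the generic field equation enforces this decay. In \S5 we show that only two values of the energy are possible when $(a_1-4a_3/9)=0$. Exact solutions with $E\neq m$ are constructed for both special cases in \S6, and the results are summarized in \S7.

\section{Basic equations of the NGR and the asymptotic conditions}

We use the conventions of Refs.~12) and 13). The signature is $(-+++)$ and $\kappa=8\pi$. The indices $k,l$ number the parallel vector fields and $\mu,\nu,\lambda,\rho$ are world indices; their spatial values are denoted by $a,b$ and $\alpha,\beta,\gamma$. We write $\theta^k=b^k{}_\mu dx^\mu$, $e_k=b_k{}^\mu\partial_\mu$ and $g_{\mu\nu}=b_{k\mu}b^k{}_\nu$. The torsion and its vector and axial parts are
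\begin{equation}
T^\lambda{}_{\mu\nu}=b_k{}^\lambda(b^k{}_{\mu,\nu}-b^k{}_{\nu,\mu}),\qquad
v_\mu=T^\lambda{}_{\lambda\mu},\qquad
a_\mu=\tfrac16\varepsilon_{\mu\nu\lambda\rho}T^{\nu\lambda\rho}.\tag{1}
\end{equation}
With $t_{\mu\nu\lambda}$ the remaining irreducible part, the Lagrangian is
\begin{equation}
\kappa{\cal L}_G=\sqrt{-g}\,\bigl[a_1t^{\mu\nu\lambda}t_{\mu\nu\lambda}+a_2v^\mu v_\mu+a_3a^\mu a_\mu+a_4v^\mu a_\mu\bigr].\tag{2}
\end{equation}
We always impose the Newtonian approximation condition,$^{4)}$
\begin{equation}
a_1+4a_2+9a_1a_2=0,\qquad a_1=-\frac1{3(1-\epsilon)},\qquad a_2=\frac1{3(1-4\epsilon)} .\tag{3}
\end{equation}

For $(a_1,a_2,a_3,a_4)=(-\frac13,\frac13,-\frac34,0)$ the bracket in (2) equals half the Riemannian scalar curvature $R$, up to a divergence. Hence in general
\begin{gather}
\kappa{\cal L}_G=\sqrt{-g}\,\bigl[-\tfrac32a_1R+p^\mu v_\mu+w^\mu a_\mu\bigr]+\text{divergence},\tag{4}\\
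p_\mu=(a_1+a_2)v_\mu+\tfrac12a_4a_\mu,\qquad
w_\mu=\tfrac12a_4v_\mu+(a_3-\tfrac94a_1)a_\mu .\tag{5}
\end{gather}
The determinant of the linear relation (5) is $-9f_1/4$, where
\begin{equation}
f_1=(a_1+a_2)(a_1-\tfrac49a_3)+\tfrac19a_4^2\tag{6}
\end{equation}
is the constant introduced in Ref.~13). We call the parameters generic if $f_1\neq0$.

The superpotential$^{12),13)}$ is ${\cal U}_\mu{}^{\nu\lambda}=2\sqrt{-g}F_\mu{}^{\nu\lambda}=b^k{}_\mu\,\partial{\cal L}_G/\partial b^k{}_{\nu,\lambda}$. In the present notation
\begin{gather}
\kappa F^{\mu\nu\lambda}=\tfrac34a_1\bigl[C^{\mu\nu\lambda}-2(g^{\mu\nu}v^\lambda-g^{\mu\lambda}v^\nu)\bigr]
+g^{\mu\nu}p^\lambda-g^{\mu\lambda}p^\nu-\tfrac13\varepsilon^{\mu\nu\lambda\rho}w_\rho,\tag{7}\\
C_{\mu\nu\lambda}=T_{\mu\nu\lambda}+T_{\lambda\nu\mu}-T_{\nu\lambda\mu}
=2T_{\mu\nu\lambda}-3\varepsilon_{\mu\nu\lambda\rho}a^\rho .\tag{8}
\end{gather}
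The field equation in vacuum reads
\begin{equation}
\partial_\lambda\,{\cal U}_\mu{}^{\nu\lambda}=-{\cal U}_k{}^{\lambda\nu}b^k{}_{\lambda,\mu}+\delta_\mu^\nu{\cal L}_G,\tag{9}
\end{equation}
and the energy and momentum are
\begin{equation}
E=-\lim_{r\to\infty}\oint{\cal U}_0{}^{0\beta}n_\beta\,dS,\qquad
P_\alpha=\lim_{r\to\infty}\oint{\cal U}_\alpha{}^{0\beta}n_\beta\,dS,\tag{10}
\end{equation}
with $n_\beta=x^\beta/r$. We abbreviate $\langle X^\beta\rangle=\lim_{r\to\infty}(4\pi)^{-1}\oint X^\beta n_\beta dS$.

We write $u=O[s]$ if $u$ is smooth for large $r$ and its $i$-th derivatives are $O(r^{-s-i})$ for every $i\geq0$. By a \emph{stationary isolated system} we mean a time-independent field $b^k{}_\mu$ which obeys (9) for large $r$ and satisfies
\begin{equation}
b^k{}_\mu=\delta^k_\mu+O[\tau]\quad\text{for some }\tau>0 .\tag{11}
\end{equation}
We may take $\tau<1$. The system \emph{has gravitational mass} $m$ if
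\begin{equation}
g_{00}=-1+\frac{2m}r+O[1+\tau']\quad\text{for some }\tau'>0 .\tag{12}
\end{equation}
Nothing is assumed about the interior, except in the statement on momentum.

Two standard facts about the exterior of a Euclidean ball will be needed.

\medskip\noindent
(A) Let $0<s<s'$, with $s'$ not an integer. If $u=O[s]$ and $\Delta u=O[s'+2]$, then up to $O[s']$ the function $u$ is a sum of harmonic multipoles $r^{-l-1}Y_l$ with $s\leq l+1<s'$.$^{18)}$ Indeed, subtracting the multipoles with $l+1<s'$ from the Newtonian kernel gives a particular solution of order $O[s']$, and what remains of $u$ is harmonic. In particular $u=O[s']$ if $[s,s']$ contains no integer.

\medskip\noindent
(B) Let $0<s<s'<1$ or $1<s<s'$. If a one-form $\zeta=O[s]$ has $d\zeta=O[s'+1]$, then $\zeta=du+O[s']$ with $u=O[s-1]$. Here $u$ is the integral of $\zeta$ along rays, taken from a fixed sphere in the first case and from infinity in the second. The remainder $\zeta-du$ is the corresponding radial integral of $d\zeta$, plus a boundary term of order $O[1]$ in the first case.

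\section{A virial identity for the superpotential and the energy}

It is essential to keep the decay of the torsion separate from that of $b^k{}_\mu$, since a coordinate transformation can spoil the latter without affecting the former. For a quantity $X$ linear in the torsion, let $\hat X$ be the result of replacing every undifferentiated $b^k{}_\mu$ by $\delta^k_\mu$. Its indices are moved with $\eta_{\mu\nu}$, and Latin and Greek indices are identified. Thus $\hat T^k{}_{\mu\nu}=b^k{}_{\mu,\nu}-b^k{}_{\nu,\mu}$, and
\begin{equation}
\partial_\lambda\hat T^k{}_{\mu\nu}+\partial_\mu\hat T^k{}_{\nu\lambda}+\partial_\nu\hat T^k{}_{\lambda\mu}=0\tag{13}
\end{equation}
holds exactly. We say that the torsion has \emph{rate} $\sigma$, where $\tau\leq\sigma<1$, if $\hat T=O[1+\sigma]$. It always has rate $\tau$. At rate $\sigma$ we have $X-\hat X=O[1+\sigma+\tau]$, and the right-hand side of (9) is $O[2+\sigma+\tau]$. The exact field equation therefore implies
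\begin{equation}
\partial_\gamma\hat F^{\mu\nu\gamma}=O[2+\sigma+\tau].\tag{14}
\end{equation}

Put $\Phi=b^{(0)}{}_0$ and $\psi_a=b^a{}_0$. Their gradients are components of $\hat T$, so $\Phi-1$ and $\psi_a$ are $O[\sigma]$. From (7) and (8),
\begin{align}
\kappa\hat F_0{}^{0\beta}&=\tfrac32a_1\partial_\beta\Phi+(a_2-\tfrac12a_1)\hat v^\beta+\tfrac12a_4\hat a^\beta,\tag{15}\\
\kappa\hat F_\mu{}^{\mu\beta}&=3a_2\hat v^\beta+\tfrac32a_4\hat a^\beta .\tag{16}
\end{align}
The vector $\hat a^\beta=\frac13\partial_\gamma(\varepsilon^{\beta\mu\nu\gamma}b_{\mu\nu})$ is a curl, so it has neither divergence nor flux through a sphere. Since $a_1a_2\neq0$, Eqs.~(14)--(16) give
\begin{equation}
\partial_\beta\hat v^\beta=O[2+\sigma+\tau],\qquad\Delta\Phi=O[2+\sigma+\tau].\tag{17}
\end{equation}

For the rest of this section suppose that
\begin{equation}
\sigma+\tau>1 .\tag{18}
\end{equation}
By (A) there is a constant $m$ such that $\Phi=1-m/r+O[\sigma+\tau]$. As $g_{00}=-\Phi^2+\psi_a\psi_a$ and $2\sigma\geq\sigma+\tau$, condition (12) holds with this $m$. The divergence of $\hat v^\beta$ is integrable, so $q=\langle\hat v^\beta\rangle$ exists. Terms of order $O[1+\sigma+\tau]$ carry no flux at infinity. Hence $E$ exists, and (15) yields
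\begin{equation}
E=-\langle\kappa\hat F_0{}^{0\beta}\rangle=-\tfrac32a_1m-(a_2-\tfrac12a_1)\,q .\tag{19}
\end{equation}

To find $q$ we use a surface form of von Laue's argument. Because $\hat F$ is antisymmetric in its last two indices, the vector
\begin{equation}
\partial_\gamma\bigl(x^\alpha\hat F_\alpha{}^{\beta\gamma}\bigr)=-\hat F_\alpha{}^{\alpha\beta}+O[1+\sigma+\tau]\tag{20}
\end{equation}
is a curl, where (14) has been used on the right. It follows that $\langle\hat F_\alpha{}^{\alpha\beta}\rangle=0$. Only the time component then contributes to the flux of (16), so $3a_2q=-E$. Substitution in (19) gives $(a_1+4a_2)E=-9a_1a_2m$, and by (3)
\begin{equation}
E=m .\tag{21}
\end{equation}

The momentum can be treated in the same way. Call the source \emph{regular} if the stationary solution is smooth on all of $\mathbb R^3$ and the skew part of the material energy-momentum tensor has the form $\sqrt{-g}\,T^{[kl]}=\partial_\beta S^{kl\beta}$, with $S$ of compact support. This covers spinless matter and matter with a localized spin current. On solutions, the Noether identity for global Lorentz transformations of ${\cal L}_G$ is
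\begin{equation}
\partial_\beta\bigl(b^{[k}{}_\mu b^{l]}{}_\nu\,{\cal U}^{\mu\nu\beta}\bigr)=\sqrt{-g}\,T^{[kl]} .\tag{22}
\end{equation}
Integration over large balls gives $\langle\hat F^{\alpha0\beta}-\hat F^{0\alpha\beta}\rangle=0$ for each $\alpha$. The curl $\partial_\gamma(x^\alpha\hat F^{0\beta\gamma})=-\hat F^{0\alpha\beta}+O[1+\sigma+\tau]$ shows that $\langle\hat F^{0\alpha\beta}\rangle=0$. Hence $P_\alpha=0$.

We have thus proved the following. \emph{For any parameters, a stationary isolated system satisfying (18) has a gravitational mass $m$ and has energy $E=m$. Its momentum vanishes if the source is regular. This applies in particular whenever $\tau>1/2$.}

\section{The energy in the generic case beyond the linear approximation}

Let $f_1\neq0$, and let $\tau>0$ be arbitrary. Suppose that the torsion has rate $\sigma$, and choose $\sigma'$ with $\sigma<\sigma'\leq\sigma+\tau$ and $\sigma'<1$. We show that the torsion then has rate $\sigma'$.

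From (8) we have $\hat C_{\mu\nu\lambda}-\hat C_{\nu\mu\lambda}=-2\hat T_{\lambda\mu\nu}$, and the contraction of (13) is $\partial^\lambda\hat T_{\lambda\mu\nu}=\partial_\mu\hat v_\nu-\partial_\nu\hat v_\mu$. The square bracket of (7) therefore drops out of the skew part of (14), which becomes
\begin{equation}
\partial^{[\mu}\hat p^{\nu]}+\tfrac13\varepsilon^{\mu\nu\lambda\rho}\partial_\lambda\hat w_\rho=O[2+\sigma'] .\tag{23}
\end{equation}
By (17) and $\partial_\mu\hat a^\mu=0$, the divergences of $\hat p^\mu$ and $\hat w^\mu$ are also $O[2+\sigma']$. Taking the divergence of (23) and of its dual, we get
\begin{equation}
\Delta\hat p_\mu=O[3+\sigma'],\qquad\Delta\hat w_\mu=O[3+\sigma'] .\tag{24}
\end{equation}
There is no integer between $1+\sigma$ and $1+\sigma'$, so (A) shows that $\hat p_\mu$ and $\hat w_\mu$ are $O[1+\sigma']$. Since $f_1\neq0$, the same is true of $\hat v_\mu$ and $\hat a_\mu$.

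Equations (7) and (8) now give $\kappa\hat F_{\mu\nu\lambda}=\frac32a_1\hat T_{\mu\nu\lambda}+O[1+\sigma']$, and (14) becomes $\partial^\lambda\hat T_{\mu\nu\lambda}=O[2+\sigma']$. Applying $\partial^\lambda$ to (13), we obtain
\begin{equation}
\Delta\hat T^k{}_{\mu\nu}=O[3+\sigma'] .\tag{25}
\end{equation}
A second use of (A) shows that the torsion has rate $\sigma'$.

Starting from $\sigma=\tau$, we reach any rate below $1$ in finitely many steps. In particular (18) holds, and \S3 applies. \emph{Thus, for $f_1\neq0$, every stationary isolated system has a gravitational mass $m$ and energy $E=m$, however small $\tau$ may be. Its momentum vanishes if the source is regular.}

\section{The two values of the energy when $(a_1-4a_3/9)=0$}

In this section $a_4=0$, $a_3=9a_1/4$ and $(a_1+a_2)\neq0$. We consider a stationary isolated system which has a gravitational mass $m$. Lowering the exponents in (11) and (12), we may assume $\tau'=\tau<1/2$. Now $w_\mu=0$, and the argument of \S4 gives no control of $a_\mu$. The missing information will come from the nonlinear terms.

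The Lagrangian (4) is proportional to $\sqrt{-g}(R+2cv^\mu v_\mu)$, with $c=\epsilon/(1-4\epsilon)\neq0$. The frame components of the torsion vector are $v_k=b_k{}^\mu v_\mu=\dv e_k$, where $\dv$ is the Riemannian divergence. Under $\delta e_k=X_k{}^le_l$, with trace $X$, we have $\delta\sqrt{-g}=-X\sqrt{-g}$ and $\delta v_k=\dv(X_k{}^le_l)-e_k(X)$. The vacuum equation for the Einstein tensor is therefore $G_{kl}=2c\,e_l(v_k)-c\,\eta_{kl}(2\dv v-v^\mu v_\mu)$, or equivalently
\begin{equation}
R_{kl}=2c\,e_l(v_k)+c\,\eta_{kl}\dv v .\tag{26}
\end{equation}
Its skew part says that $\theta^k\wedge dv_k=0$. Contracting this relation with $\partial_t$, and taking its exterior derivative, we obtain two exact identities,
\begin{equation}
\Phi\,dv_{(0)}+\psi_a\,dv_a=0,\qquad d\theta^k\wedge dv_k=0 .\tag{27}
\end{equation}

We first determine the asymptotic form of $v_k$. Write
\[
ds^2=-N^2(dt+A_\alpha dx^\alpha)^2+\bar g_{\alpha\beta}dx^\alpha dx^\beta,\qquad H_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha ,
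\]
so that $N=1-m/r+O[1+\tau]$. Since $\partial_tv_k=0$, Eq.~(26) gives $R_{\mu0}=c\,g_{\mu0}\dv v$. By the standard expressions for the Ricci tensor of a stationary metric,$^{19)}$ this means
\begin{equation}
\bar\nabla^\beta(N^3H_{\alpha\beta})=0,\qquad
-c\dv v=N^{-1}\bar\nabla^2N+\tfrac14N^2H_{\alpha\beta}H^{\alpha\beta}.\tag{28}
\end{equation}
If $H=O[1+s]$, the first equation together with $dH=0$ gives $\Delta H=O[3+s+\tau]$. Repeated use of (A) then shows that $H=O[1+s]$ for every $s<1$. The second equation now yields $\dv v=O[3+\tau]$.

Next suppose $v_k=O[1+s]$ with $\tau\leq s<1$. From $e_k(v_l)=e_l(v_k)$ and $\dv v=e_k(v^k)+v^kv_k$ we find
\begin{equation}
\partial_av_b-\partial_bv_a,\quad\partial_av_a,\quad\partial_av_{(0)}\ =\ O[2+s+\tau].\tag{29}
\end{equation}
By (A), $s$ can again be raised to any value below $1$. Taking $s=1-\tau/2$ and using (A) once more, we get $v_a=V_a+O[2+\tau/2]$ with $V_a$ homogeneous of degree $-2$. By (29), $V_a$ has neither curl nor divergence. It is therefore the gradient of $-x^aV_a$, which is harmonic of degree $-1$ and hence a multiple of $1/r$. Thus for some constant $q$
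\begin{equation}
v_a=\frac{q\,n_a}{r^2}+O[2+\tau/2],\qquad v_{(0)}=O[2+\tau/2].\tag{30}
\end{equation}

For time-independent $b^k{}_\mu$, Eqs.~(1) and (8) give exactly
\begin{equation}
C_{0\nu\lambda}=g_{0\nu,\lambda}-g_{0\lambda,\nu},\tag{31}
\end{equation}
and for $w_\mu=0=a_4$ Eq.~(7) gives exactly
\begin{equation}
\kappa F_0{}^{0\beta}=\tfrac34a_1C_0{}^{0\beta}+(a_2-\tfrac12a_1)v^\beta .\tag{32}
\end{equation}
The estimates for $N$ and $H$ imply $C_{0\alpha\beta}=O[1+s]$ for every $s<1$, and hence $C_0{}^{0\beta}=2mn_\beta/r^2+O[2+\tau/2]$. The energy therefore exists, and it is given by
\begin{equation}
E=\frac m{2(1-\epsilon)}-(a_2-\tfrac12a_1)\,q\tag{33}
\end{equation}
even if (18) fails. We discuss $q=0$ and $q\neq0$ separately.

\medskip\noindent
(i) When $q=0$, Eq.~(33) gives $E=m/[2(1-\epsilon)]$.

\medskip\noindent
(ii) When $q\neq0$, the identities (27) constrain the parallel vector fields, because the leading term of
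\begin{equation}
\partial_bv_a=\frac q{r^3}(\delta_{ab}-3n_an_b)+O[3+\tau/2]\tag{34}
\end{equation}
does not vanish. Suppose that the torsion has rate $\sigma$, and choose $\sigma'$ with $\sigma<\sigma'\leq\sigma+\tau/2$ and $\sigma'<1$. We show that it has rate $\sigma'$. From $\Phi^2=N^2+\psi_a\psi_a$ and from (30) we already have
\begin{equation}
\Phi-1=O[\sigma'],\qquad\hat v_\mu=O[1+\sigma'] .\tag{35}
\end{equation}
Below $D=r\partial_r$, and $\nabla_S$ and $\Delta_S$ are the gradient and the Laplacian on the unit sphere.

Consider first $\psi_a$. The first identity of (27) shows that $v_{(0)}=qu/r^2$ with $u=O[\sigma]$. The inverse of $\delta_{ab}-3n_an_b$ is $\delta_{ab}-\frac32n_an_b$, so the same identity can be solved for $\psi$:
\begin{equation}
\psi=\tfrac12\,n\,(D-2)u-\nabla_Su+O[\sigma'] .\tag{36}
\end{equation}
On the other hand $\partial_a\psi_a=-\hat v_0=O[1+\sigma']$. Inserting (36), we obtain
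\begin{equation}
(D^2-4-2\Delta_S)\,u=O[\sigma'] .\tag{37}
\end{equation}

Consider next the purely spatial components. Put $\hat T_{a\alpha\beta}=\varepsilon_{\alpha\beta\gamma}\Theta_{a\gamma}$ and $\Gamma_{a\gamma}=\Theta_{a\gamma}-\frac12\delta_{a\gamma}\tr\Theta$. Then
\[
\hat C_{a\alpha\beta}=2\varepsilon_{\alpha\beta\gamma}\Gamma_{a\gamma},\qquad
\hat v_\beta=\partial_\beta\Phi+\varepsilon_{a\beta\gamma}\Gamma_{a\gamma}.
\]
By (35), $\Gamma$ is symmetric up to $O[1+\sigma']$. By (35) and the spatial components of (14), the one-forms $\Gamma_{a\gamma}dx^\gamma$ are closed up to $O[2+\sigma']$. Fact (B) gives $\Gamma_{a\gamma}=\partial_\gamma\Omega_a+O[1+\sigma']$ with $\Omega_a=O[\sigma]$. The symmetry of $\Gamma$ allows us to apply (B) also to $\Omega_adx^a$, with the result
\begin{equation}
\Gamma_{ab}=\partial_a\partial_b(r\tilde u)+O[1+\sigma'],\qquad\tilde u=O[\sigma].\tag{38}
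\end{equation}
In view of (30) and (34), the spatial part of the second identity of (27) reads $(\delta_{ab}-3n_an_b)\Theta_{ab}=O[1+\sigma']$. The matrix in parentheses is traceless, so $\Theta$ may be replaced by $\Gamma$. This gives $(\Delta-3\partial_r^2)(r\tilde u)=O[1+\sigma']$, that is,
\begin{equation}
(D^2-1-\tfrac12\Delta_S)\,\tilde u=O[\sigma'] .\tag{39}
\end{equation}

Equations (37) and (39) are both of the form
\begin{equation}
D^2y-j^2(1+\tfrac12\Delta_S)\,y=z,\qquad y=O[\sigma],\quad z=O[\sigma'],\tag{40}
\end{equation}
with $j=2$ and $j=1$, respectively. This is a wave equation on the sphere, with $\xi=\ln r$ in the role of time. The components of angular degree $l$ obey $\partial_\xi^2y_l+\omega_l^2y_l=z_l$, where $\omega_l^2=j^2(l-1)(l+2)/2$. For $l\geq1$ no nonzero homogeneous solution tends to zero, so
\begin{equation}
y_l(\xi)=\int_\xi^\infty\frac{\sin\omega_l(\xi'-\xi)}{\omega_l}\,z_l(\xi')\,d\xi' ,\tag{41}
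\end{equation}
where the kernel means $\xi'-\xi$ for $l=1$. The kernel is bounded by $\xi'-\xi$ for all $l\geq1$. Hence the $L^2$ norm of $y-y_0$ on the unit sphere is $O(e^{-\sigma'\xi})$. For $l=0$ the bounded solutions are
\[
y_0=\text{const}\cdot e^{-j\xi}-\frac1{2j}\int_{\xi_0}^\infty e^{-j|\xi-\xi'|}z_0(\xi')\,d\xi',
\]
and they are $O(e^{-\sigma'\xi})$ because $\sigma'<1\leq j$. The operators $D$ and $\Delta_S$ commute with (40), so the same bounds hold after any number of them has been applied to $y$. The Sobolev inequality on the sphere then gives $y=O[\sigma']$.

It follows from (36) and (38) that $\partial_b\psi_a$ and $\hat T_{a\alpha\beta}$ are $O[1+\sigma']$, and by (35) so is $\partial_b\Phi$. The remaining components $\hat T_{0\alpha\beta}$ differ from $\hat C_{0\alpha\beta}$ by derivatives of $\psi$, and $\hat C_{0\alpha\beta}=C_{0\alpha\beta}+O[1+\sigma+\tau]=O[1+\sigma']$. The torsion therefore has rate $\sigma'$. After finitely many steps (18) holds, and \S3 gives $E=m$.

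\medskip
Combining (i) and (ii), we arrive at the following. \emph{If $a_4=0$, $(a_1-4a_3/9)=0$ and $(a_1+a_2)\neq0$, every stationary isolated system with gravitational mass $m$ has finite energy, and}
\begin{equation}
E=m\qquad\text{or}\qquad E=\frac m{2(1-\epsilon)} .\tag{42}
\end{equation}

\section{Exact solutions with anomalous energy}

Throughout this section $a_4=0$. We begin with the case $(a_1-4a_3/9)=0$. The first value in (42) is taken by the diagonal solution of Ref.~4). To realize the second, we note that the Lagrangian differs from a multiple of $R$ by a term quadratic in $v_\mu$. Parallel vector fields with $v_\mu=0$ thus solve the field equation whenever their metric satisfies $G_{\mu\nu}=\kappa(1-\epsilon)T_{\mu\nu}$.

Take a static fluid sphere of GR,
\begin{equation}
ds^2=-N^2dt^2+\frac{dr^2}{W^2}+r^2d\Omega^2,\qquad
W^2=1-\frac{2M}r,\qquad\frac{rN'}N=\frac{M+4\pi r^3p_*}{r-2M},\tag{43}
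\end{equation}
where $M(r)=4\pi\int_0^r\rho_*r^2dr$, and $\rho_*$ and $p_*$ are $(1-\epsilon)$ times the density and the pressure. Rotate its Cartesian triad about the radial direction through an angle $\chi(r)$:
\begin{equation}
e_{(0)}=N^{-1}\partial_t,\qquad
e_a=n_aW\partial_r+\frac1r\bigl(\cos\chi\,\nabla_Sn_a+\sin\chi\;n\times\nabla_Sn_a\bigr).\tag{44}
\end{equation}
Since $\Delta_Sn_a=-2n_a$ and $n\times\nabla_Sn_a$ has no divergence,
\[
v_{(0)}=0,\qquad v_a=n_a\Bigl[W\Bigl(\frac{N'}N+\frac2r\Bigr)-\frac{2\cos\chi}r\Bigr].
\]
This agrees with the expression for $v^\mu v_\mu$ in Ref.~17), where the general static, spherically symmetric frame and its field equations are given. The torsion vector vanishes if
\begin{equation}
\cos\chi=\frac{1-3M/(2r)+2\pi r^2p_*}{\sqrt{1-2M/r}} .\tag{45}
\end{equation}

In vacuum, with $M=m>0$, this gives
\begin{equation}
\sin^2\chi=\frac{m\,(r-9m/4)}{r\,(r-2m)} .\tag{46}
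\end{equation}
We thus have an exact solution for $r>9m/4$ with the Schwarzschild metric and $\chi\sim\sqrt{m/r}$. It satisfies (11) with $\tau=1/2$ and has $q=0$, so its energy is $m/[2(1-\epsilon)]$.

This solution has regular interiors. Suppose that $\rho_*(0)>0$, $0\leq4\pi r^3p_*\leq M/2$ and $0<M/r<8/25$ for $r>0$. The numerator of (45) is then positive and at most $1-5M/(4r)$, whose square is less than $1-2M/r$. Hence $0<\cos\chi<1$ for all $r>0$. Near the center the same bound shows that $1-\cos\chi$ is $r^2$ times a positive smooth function of $r^2$. The rotation vector $\chi n$ is therefore smooth, and so is (44).

The inequalities are easily met. Choose a smooth nonincreasing $\rho_*$ of compact support and small amplitude, and integrate the equation of hydrostatic equilibrium inward from the surface. Inside the star $M/r^3$ is bounded below by a multiple of the amplitude, while $p_*$ is of second order in it. By a change of scale any $m>0$ is obtained. \emph{Thus both values in (42) occur for every $m>0$, and the second occurs for everywhere regular stars of arbitrarily small compactness.}

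\medskip
We turn to the case $(a_1+a_2)=0$, in which $\epsilon=0$. By (4), any Ricci-flat metric with $a_\mu=0$, that is with $\theta_k\wedge d\theta^k=0$, gives a vacuum solution. Take the Schwarzschild metric $-N^2dt^2+B^2d\mathbf x^2$, with $N=(1-m/2r)/(1+m/2r)$ and $B=(1+m/2r)^2$. Equations (31) and (32) apply and give
\begin{equation}
E=\tfrac12m-\tfrac12\langle\sqrt{-g}\,v^\beta\rangle .\tag{47}
\end{equation}
The radially boosted solutions of Ref.~10), with $b^a{}_0=hn^a/\sqrt r$, have $E=m+h^2/2$ and so provide all values $E\geq m$. For the values below $m$ we give up spherical symmetry.

Let $(\varrho,\varphi,z)$ be Euclidean cylindrical coordinates with unit vectors $\mathbf i_\varrho$, $\mathbf i_\varphi$, $\mathbf i_z$, and let $\vartheta$ be the polar angle. For a function $\chi(r,\vartheta)$ put
\begin{gather}
\mathbf u=\cos\chi\,\mathbf i_\varrho-\sin\chi\,\mathbf i_z,\qquad
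\mathbf k_3=\sin\chi\,\mathbf i_\varrho+\cos\chi\,\mathbf i_z,\notag\\
\mathbf k_1=\cos\varphi\,\mathbf u-\sin\varphi\,\mathbf i_\varphi,\qquad
\mathbf k_2=\sin\varphi\,\mathbf u+\cos\varphi\,\mathbf i_\varphi,\tag{48}
\end{gather}
and take $e_{(0)}=N^{-1}\partial_t$ and $e_a=B^{-1}\mathbf k_a$. This is the Cartesian triad rotated about $\mathbf i_\varphi$ through the angle $\chi$. We choose $\chi=\chi_0\sin\vartheta/\sqrt r$. The rotation vector $\chi_0\,\mathbf i_z\times n/\sqrt r$ is then smooth on the axis, and (11) holds with $\tau=1/2$.

Identifying Euclidean vectors with one-forms, we have
\[
\theta_k\wedge d\theta^k=B^2\bigl(\mathbf u\wedge d\mathbf u+\mathbf k_3\wedge d\mathbf k_3+\mathbf i_\varphi\wedge d\mathbf i_\varphi+2\,d\varphi\wedge\mathbf u\wedge\mathbf i_\varphi\bigr).
\]
Each term vanishes, because $\mathbf u$ and $\mathbf k_3$ are forms on the $(\varrho,z)$ plane and $\mathbf i_\varphi=\varrho\,d\varphi$. So (48) is an exact solution. From $v_k=\dv e_k$ we get
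\[
\sqrt{-g}\,v^\beta=NB\,\bigl[\partial_\beta\ln(NB^2)+Z^\beta\bigr],\qquad
\mathbf Z=\sum_a\mathbf k_a(\nabla\cdot\mathbf k_a)=\chi_{,\varrho}\,\mathbf i_z-\chi_{,z}\,\mathbf i_\varrho+\frac{\mathbf i_\varrho-\mathbf u}\varrho .
\]
The first term contributes $-m$ to the flux. For the second we use $rZ_r=\chi_{,\vartheta}+1-\sin(\vartheta-\chi)/\sin\vartheta$ and integrate by parts:
\begin{equation}
\langle Z^\beta\rangle=\lim_{r\to\infty}\frac r2\int_0^\pi\bigl[(1-\cos\chi)\sin\vartheta+(\sin\chi-\chi)\cos\vartheta\bigr]d\vartheta=\frac{\chi_0^2}3 .\tag{49}
\end{equation}
Equation (47) then gives
\begin{equation}
E=m-\frac{\chi_0^2}6 .\tag{50}
\end{equation}
\emph{Thus, for $(a_1+a_2)=0$, every real number is the energy of a stationary isolated system with any prescribed gravitational mass.} With $m=0$ and $\chi=\chi_0\,r(1+r^2)^{-3/4}\sin\vartheta$, the same construction gives an everywhere regular vacuum solution of negative energy.

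\section{Conclusion and discussion}

We have determined the energy of stationary isolated systems from the nonlinear field equation of NGR, assuming no spatial symmetry and only the fall-off (11) with some $\tau>0$. The results are these:

\smallskip\noindent
(a) If $(a_1+a_2)(a_1-4a_3/9)+a_4^2/9\neq0$, the gravitational mass and the energy exist and are equal. The momentum of a regular source vanishes, however strong its field. The conclusions of Refs.~12) and 13) for generic parameters therefore hold without their additional assumptions.

\smallskip\noindent
(b) If $a_4=0$, $(a_1-4a_3/9)=0$ and $(a_1+a_2)\neq0$, a system of gravitational mass $m$ has energy $m$ or $m/[2(1-\epsilon)]$. Both values occur for every $m>0$.

\smallskip\noindent
(c) If $a_4=0$ and $(a_1+a_2)=0$, all real values of the energy occur for every $m$.

\smallskip\noindent
(d) For all parameters, $\tau>1/2$ implies $E=m$. The solutions of \S6 have $\tau=1/2$, so this condition cannot be weakened to $\tau\geq1/2$.

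\smallskip
Result (b) answers the existence question raised in Ref.~12). There a term $f\varepsilon_{a\alpha\beta}n^\beta/\sqrt r$ in $b^a{}_\alpha$ led to $E=m-(1-2\epsilon)f^2/[2(1-\epsilon)]$, with $f$ left free. The solution (46) has $f^2=m$ and agrees with this formula. For $\epsilon\neq1/2$, Eq.~(42) shows that no other nonzero value of $f^2$ belongs to a solution obeying (11) and (12). Within this class it also excludes the other candidates listed there, namely $E=m/[4\epsilon(1-\epsilon)]$ with $m\neq0$, nonzero energy with $m=0$, and infinite energy.

The anomaly in case (b) is not small. For the stars of \S6 the energy is exactly half of $4\pi\int\rho\,r^2dr$, where $\rho$ is the density, whatever the value of $\epsilon$. These stars are smooth and may be weakly gravitating, so neither requirement removes them. By (d), fall-off at a rate $\tau>1/2$ does. In both special cases a boundary condition of this kind must be added to the theory if the equivalence principle is to hold, whereas in the generic case none beyond (11) is needed.

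One family of parameters lies outside (a)--(c), that with $a_4\neq0$ and $f_1=0$. For it we have proved $E=m$ only under condition (18). The possible energies of its more slowly decaying solutions remain to be determined, as does the stability of the stars found in \S6.

\section*{References}
\begin{enumerate}
\item[1)] C. M{\o}ller, Mat. Fys. Skr. Dan. Vid. Selsk. {\bf 1} (1961), No.~10.
\item[2)] C. Pellegrini and J. Plebanski, Mat. Fys. Skr. Dan. Vid. Selsk. {\bf 2} (1963), No.~4.
\item[3)] K. Hayashi and T. Nakano, Prog. Theor. Phys. {\bf 38} (1967), 491.
\item[4)] K. Hayashi and T. Shirafuji, Phys. Rev. {\bf D19} (1979), 3524.
\item[5)] R. Beig, Phys. Lett. {\bf A69} (1978), 153. A. Ashtekar and A. Magnon-Ashtekar, J. Math. Phys. {\bf 20} (1979), 793.
\item[6)] M. von Laue, Ann. der Phys. {\bf 35} (1911), 524.
\item[7)] V.I. Denisov and V.O. Solov'ev, Theor. Math. Phys. {\bf 56} (1983), 832.
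\item[8)] R. Bartnik, Commun. Pure Appl. Math. {\bf 39} (1986), 661. P.T. Chru\'sciel, ``Boundary conditions at spatial infinity from a Hamiltonian point of view'' (1986), arXiv:1312.0254.
\item[9)] F.I. Mikhail, M.I. Wanas, A. Hindawi and E.I. Lashin, Int. J. Theor. Phys. {\bf 32} (1993), 1627.
\item[10)] T. Shirafuji, G.G.L. Nashed and K. Hayashi, Prog. Theor. Phys. {\bf 95} (1996), 665.
\item[11)] T. Kawai, K. Shibata and I. Tanaka, ``Generalized equivalence principle in extended new general relativity'', arXiv:gr-qc/0007025.
\item[12)] T. Shirafuji, G.G.L. Nashed and Y. Kobayashi, ``Equivalence principle in the new general relativity'', arXiv:gr-qc/9609060.
\item[13)] T. Shirafuji and G.G.L. Nashed, ``Energy and momentum in the tetrad theory of gravitation'', arXiv:gr-qc/9711010.
\item[14)] G.G.L. Nashed, ``Sourced gravitational radiation in parity-violating tetrad gravity'', arXiv:2609.22396.
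\item[15)] S. Bahamonde, D. Blixt, K.F. Dialektopoulos and A. Hell, ``Revisiting stability in new general relativity'', arXiv:2404.02972. See also Table~1 of D.F. L\'opez, A.A. Coley and B. Yildirim, arXiv:2602.12496.
\item[16)] A. Golovnev, A.N. Semenova and V.P. Vandeev, ``Static spherically symmetric solutions in New General Relativity'', arXiv:2305.03420.
\item[17)] D.F. L\'opez, A.A. Coley and R.J. van den Hoogen, ``On black holes in new general relativity'', arXiv:2508.20314.
\item[18)] N. Meyers, J. Math. Mech. {\bf 12} (1963), 247.
\item[19)] L.D. Landau and E.M. Lifshitz, {\it The Classical Theory of Fields}, 4th ed. (Pergamon, Oxford, 1975), \S95.
\end{enumerate}

\end{document}
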